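\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Trading Networks with Complementary Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finite trading networks in which contracts may be complements and utility need not be transferable. Our conditions concern \emph{change vectors}, which record how a firm's net demand responds to one additional contract. A set of change vectors guarantees an outcome that is immune to all acyclic blocks if and only if it is totally unimodular. This outcome can be taken to be trail-stable and, in two-sided markets, stable. Without any restriction on complementarities, such an outcome exists once the stock of each of the $n$ commodities is changed by at most $t(1+\ln n)/2$, where $t$ bounds the $\ell_1$-norm of the change vectors. The bound does not depend on the number of firms or on the size of their bundles, and it is optimal up to the logarithm. It follows from a nonlinear counterpart of the Beck--Fiala theorem.
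\end{abstract}

\section{Introduction}

Most goods are made from inputs that are of little use without one another. A bicycle maker who loses its supply of frames cancels its orders for wheels, and a smelter wants electricity for a whole shift or not at all. The terms on which such firms trade are often restricted by taxes, price controls, or budgets. We ask when a network of these firms has a stable pattern of contracts, and how far from having one it can be.

Ostrovsky (2008) and Hatfield and Kominers (2012) showed that supply chains have stable outcomes if preferences are \emph{fully substitutable}. Trading cycles can destroy stability, but Fleiner, Jank\'o, Tamura, and Teytelboym (2015), henceforth FJTT, proved that \emph{trail-stable} outcomes exist in every network under the same assumption. Full substitutability excludes complementary inputs, as FJTT point out, and their argument through Tarski's theorem depends on it.

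With quasilinear utility and frictionless prices, the role of complementarities is well understood. A demand type guarantees competitive equilibrium exactly when it is unimodular (Danilov, Koshevoy, and Murota, 2001; Baldwin and Klemperer, 2019). If complementarities are small, markets clear up to a small error (Nguyen and Vohra, 2024). Both results use the geometry of the demand set at a price vector. We prove counterparts of both for networks in which no such prices need exist.

In our model each commodity passes through a \emph{dealer}, who holds a stock and ranks contracts. Every network in the sense of FJTT can be written in this form, and so can many-to-one matching markets. Firms have arbitrary choice functions subject to the usual consistency condition. Offer a firm one more contract and record the change in its net demand: we call the result a \emph{change vector}. Besides trail stability we use \emph{tree stability}, which rules out every blocking set that contains no cycle. We adapt this concept from the continuum model of Jagadeesan and Vocke (2024).

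Our first result (Theorem \ref{thm:exact}) is a characterization. All networks with change vectors in a set $D$ have tree-stable outcomes if and only if $D$ is totally unimodular. The condition holds for full substitutes that obey the Laws of Aggregate Demand and Supply. It also holds for multi-tier assembly with complementary inputs and for trade in blocks of consecutive periods.

Our second result (Theorem \ref{thm:near}) applies to every network. Let $t$ bound the $\ell_1$-norm of the change vectors, and let $H_n=1+\frac12+\dots+\frac1n$. A trail- and tree-stable outcome exists after each of the $n$ stocks is changed by at most $tH_n/2$, and a change of $\lfloor t/2\rfloor$ can be necessary. Hence the obstruction to stability is governed by how strongly a firm reacts to one contract, however large the firm is. The proof rests on a discrete zero-point theorem (Theorem \ref{thm:lattice}) that may be of independent interest.

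The closest earlier work on exact existence is by Huang (2023), who proves that total unimodularity suffices in many-to-one matching. His demand type records the response to \emph{every} enlargement of the set of available workers, and so it can fail to be totally unimodular even for responsive preferences. Ours records one-contract responses only. Theorem \ref{thm:exact} therefore weakens his hypothesis, extends the conclusion to networks, and supplies a converse there. It also contains the existence of stable $b$-matchings in unimodular hypergraphs, which is known from Scarf's lemma (Aharoni and Fleiner, 2003; Bir\'o, Cs\'aji, and Schlotter, 2025).

Approximate existence without transfers has been obtained in large markets (Azevedo and Hatfield, 2018; Che, Kim, and Kojima, 2019; Jagadeesan and Vocke, 2024). It has also been obtained by adjusting capacities when agents demand small bundles (Nguyen and Vohra, 2018; Nguyen, Nguyen, and Teytelboym, 2021). We borrow the idea of adjusting capacities from the latter papers. We know of no earlier bound of this kind for general choice functions that is independent of bundle size and logarithmic in the number of commodities.

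Section \ref{sec:model} sets up the model. Section \ref{sec:exact} gives the characterization, and Section \ref{sec:near} treats arbitrary complementarities. Section \ref{sec:conc} concludes. Appendix \ref{app:prev} compares our results with earlier ones, and Appendix \ref{app:proofs} contains the proofs.

\section{Model}\label{sec:model}

\subsection{Ingredients}

A \emph{trading network} consists of a finite set of agents and a finite set $X$ of contracts. Contract $x$ has a seller $s(x)$ and a buyer $b(x)\ne s(x)$. For $Y\subseteq X$, let $Y_a$ be the set of contracts in $Y$ that involve agent $a$. Agent $a$ has a choice function $C^a$ with $C^a(Y)\subseteq Y$ for $Y\subseteq X_a$. Throughout, choice functions satisfy \emph{irrelevance of rejected contracts} (IRC):
\[
C^a(Y)\subseteq Z\subseteq Y\quad\text{implies}\quad C^a(Z)=C^a(Y).
\]
An \emph{outcome} is a set $A\subseteq X$. It is \emph{acceptable} if $C^a(A_a)=A_a$ for all $a$.

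\subsection{Dealers}

In a \emph{dealer network} the agents are \emph{firms} and $n\ge1$ \emph{dealers}, one for each commodity $i\in\{1,\dots,n\}$. Each contract transfers one unit of a commodity between its dealer and a firm. We call the contract a \emph{sale} if the dealer is the seller and a \emph{purchase} if the dealer is the buyer. A firm and a dealer may be joined by many contracts, with equal or different terms.

Dealer $i$ has a \emph{stock} $e_i\in\Z$ and a strict ranking of $X_i$. A negative stock is a demand for own use. The ranking plays the part of a price, in that the dealer likes to sell high and buy low, but it may reflect any priority order.

\begin{definition}
Dealer $i$ chooses from $Y\subseteq X_i$ as follows. If $e_i>0$, add $e_i$ fictitious purchases ranked below all of $X_i$. If $e_i<0$, add $|e_i|$ fictitious sales ranked above all of $X_i$. List the sales from the highest down and the purchases from the lowest up. Pair the $r$th sale with the $r$th purchase whenever both exist and the sale ranks higher. The dealer signs the real contracts in these pairs.
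\end{definition}

The pairs form an initial segment of both lists, so this rule satisfies IRC and every signed sale ranks above every signed purchase. The network is \emph{two-sided} if no dealer has both sales and purchases in $X_i$. For instance, a worker is a dealer with stock one and no purchases. A school with a quota and a priority list is a dealer whose stock is the quota.

Any trading network becomes a dealer network if we insert a dealer with stock zero into each contract and rank its sale above its purchase. Such a dealer signs both halves of the contract or neither.

\subsection{Assumptions on choice functions}

For $Y\subseteq X$, let $q(Y)\in\Z^n$ be the firms' net demand in $Y$. That is, $q_i(Y)$ is the number of sales minus the number of purchases in $Y_i$. Write $\one_i$ for the $i$th unit vector.

\begin{definition}
A \emph{change vector} of firm $f$ is a vector
\[
q\bigl(C^f(Y\cup\{x\})\bigr)-q\bigl(C^f(Y)\bigr),\qquad Y\subseteq X_f,\ x\in X_f .
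\]
A dealer network is of \emph{type} $D\subseteq\Z^n$ if every change vector is $0$, $\pm\one_i$, or $\pm v$ with $v\in D$. Its \emph{degree} is the least integer $t\geq1$ that bounds the $\ell_1$-norm of all change vectors.
\end{definition}

Types are modelled on the demand types of Baldwin and Klemperer (2019). A finite set $D$ is \emph{totally unimodular} if every square submatrix of the matrix with columns $D$ has determinant $0$ or $\pm1$. Adding negatives and unit vectors to $D$ preserves this property.

\subsection{Solution concepts}

Given an outcome $A$, we say that agent $a$ \emph{wants} $Z\subseteq X_a\setminus A$ if $Z\subseteq C^a(A_a\cup Z)$. A non-empty set $Z\subseteq X\setminus A$ \emph{blocks} $A$ if every agent $a$ wants $Z_a$.

\begin{definition}[Hatfield and Kominers, 2012]
An outcome is \emph{stable} if it is acceptable and no set blocks it.
\end{definition}

\begin{definition}[FJTT]
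An outcome $A$ is \emph{trail-stable} if it is acceptable and there are no distinct contracts $x_1,\dots,x_M\notin A$ such that
\begin{enumerate}
\item $s(x_1)$ wants $\{x_1\}$,
\item for $1<m\le M$, $b(x_{m-1})=s(x_m)$ and this agent wants $\{x_{m-1},x_m\}$, and
\item $b(x_M)$ wants $\{x_M\}$.
\end{enumerate}
\end{definition}

Trail stability is a weak requirement when inputs are complements, since a firm that needs three new contracts at once cannot take part in a trail. We therefore also let deviations branch. The \emph{link} of a contract $x$ is the ordered pair $(s(x),b(x))$. A set of contracts is \emph{acyclic} if its distinct links, viewed as undirected edges, form a forest. Two opposite links between the same agents count as a cycle.

\begin{definition}
An outcome is \emph{tree-stable} if it is acceptable and no acyclic set blocks it.
\end{definition}

An acyclic block may involve any number of agents and any number of contracts on each link. Blocks with cycles cannot be excluded in general, even under full substitutability (Hatfield and Kominers, 2012).

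\section{Existence of tree-stable outcomes}\label{sec:exact}

\begin{theorem}\label{thm:exact}
For a finite set $D\subseteq\Z^n$, the following are equivalent.
\begin{enumerate}
\item $D$ is totally unimodular.
\item Every dealer network of type $D$ has an outcome that is both trail-stable and tree-stable.
\item Every dealer network of type $D$ has a tree-stable outcome.
\end{enumerate}
If these conditions hold, every two-sided network of type $D$ has a stable outcome.
\end{theorem}

The theorem needs no transfers, and it makes no separate assumption of concavity or about income effects. The counterexamples that prove necessity have no stable outcome either. They use dealers who both buy and sell, so they do not settle the question of necessity that Huang (2023) raises for his many-to-one model.

Inserting dealers gives a statement in the original model of FJTT. There each contract is its own commodity, so change vectors lie in $\Z^X$.

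\begin{corollary}\label{cor:bilateral}
Suppose that the change vectors of the agents in a trading network form a totally unimodular subset of $\Z^X$. Then the network has a trail-stable outcome.
\end{corollary}

\subsection{Totally unimodular types}

\begin{example}[Substitutes]
Suppose that firms satisfy full substitutability and the Laws of Aggregate Demand and Supply, as defined in FJTT. If a new contract is rejected, nothing changes, by IRC. If it is accepted, substitutability allows the firm only to drop contracts on the same side and to add contracts on the other side, and the Laws allow at most one such change. So the type is $\{\one_i-\one_j: i\ne j\}$, which is totally unimodular.
\end{example}

\begin{example}[Assembly]
A \emph{recipe} turns one unit of each of several inputs into one unit of an output. Suppose that each commodity is an input of at most one recipe and the output of at most one. Any number of firms may use a recipe. Each firm uses one recipe, and it chooses its scale and its contracts to maximize a sum of contract-specific payoffs less a convex cost, with no ties. One more contract raises the scale by at most one. The non-zero change vectors are therefore the recipes. Their matrix has at most one $+1$ and one $-1$ in each row, so it is totally unimodular.
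\end{example}

\begin{example}[Consecutive periods]
Let the commodities be periods, as in an electricity market. Each firm only buys or only sells. It trades one unit per period over an unbroken block that begins at a firm-specific time, or it does not trade. Its preferences over the length of the block and the terms of the contracts are arbitrary. Up to sign, change vectors are indicator vectors of intervals, and these form a totally unimodular set.
\end{example}

\begin{example}[Prices and frictions]
A firm trades at most one unit of each commodity, on a fixed side of each market. Its payoff from $Y$ is $u(q(Y))+\sum_{x\in Y}\pi_x$, with no ties. Here $u$ has demand type $D$ in the sense of Baldwin and Klemperer (2019), and $\pi_x$ is a payment net of taxes, commissions, and transport costs. A new contract can only improve the effective price of one commodity. If net demand changes, it moves from the best bundle that omits this commodity to the best bundle that includes it. At some intermediate price exactly these two bundles are optimal, so their difference lies in $\pm D$. For such firms and totally unimodular $D$, existence survives arbitrary price grids, price controls, and firm-specific additive frictions.
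\end{example}

\subsection{Cutoffs}

Both main theorems construct outcomes from cutoffs, a familiar device in two-sided matching (Azevedo and Leshno, 2016). Number the contracts of dealer $i$ from $1$ to $m_i=|X_i|$ in increasing rank. A \emph{cutoff vector} is a vector $k\in\Z^n$ with $0\le k_i\le m_i$. A sale of dealer $i$ is \emph{open} if its number exceeds $k_i$, and a purchase is \emph{open} if its number is at most $k_i$. All other contracts are \emph{closed}. Let $A(k)$ be the set of contracts that the firms choose from the open ones.

We say that $k$ \emph{clears} if, for every $i$,
\[
q_i(A(k))<e_i\ \Rightarrow\ k_i=0
\qquad\text{and}\qquad
q_i(A(k))>e_i\ \Rightarrow\ k_i=m_i .
\]

\begin{proposition}\label{prop:cutoff}
If $k$ clears, then $A(k)$ is trail-stable and tree-stable. If the network is also two-sided, then $A(k)$ is stable.
\end{proposition}

For any $k\in\Z^n$, let $\bar k$ be the nearest cutoff vector, and define \emph{excess supply} by
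\begin{equation}\label{eq:g}
g(k)=e-q(A(\bar k))+(k-\bar k).
\end{equation}
This map has three useful properties. First, $g(k)-k$ is bounded. Second, if $g(k)=0$, then $\bar k$ clears. Third, raising one cutoff by one opens or closes a single contract, and so affects a single firm. Hence every \emph{step} $g(k+\one_i)-g(k)$ is either $\one_i$ or, up to sign, a change vector.

\section{Arbitrary complementarities}\label{sec:near}

If two recipes share inputs, total unimodularity can fail. The next theorem shows that a small correction then restores existence.

\begin{theorem}\label{thm:near}
Consider a dealer network with $n$ commodities, degree $t$, and stocks $e$. There is a vector $e'\in\Z^n$ with
\[
|e'_i-e_i|\le \frac t2\,H_n\le\frac t2(1+\ln n)\qquad\text{for all } i
\]
such that the network with stocks $e'$ has an outcome that is trail-stable and tree-stable. If the network is two-sided, the outcome is stable.
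\end{theorem}

In a matching market, the correction is a change in quotas.\footnote{A dealer with no purchases signs nothing if its stock is negative, so a negative quota may be replaced by zero.} For a dealer who stands between one supplier and one customer, it is a tolerance on the quantity delivered.

\begin{example}[Large firms of small degree]
A firm has many projects. Each project needs its own set of at most $r$ contracts, and these sets are disjoint. The firm selects among the available projects by any substitutable rule under which more options never lead to fewer selections. One more contract starts at most one project and displaces at most one. Thus $t\le 2r$, although the firm may sign arbitrarily many contracts.
\end{example}

The dependence on $t$ is the right one, and for small $t$ the logarithm can be dropped.

\begin{proposition}\label{prop:sharp}
If $t\le2$, the bound in Theorem \ref{thm:near} can be replaced by $1$. For every $t\ge2$, there is a network of degree $t$ with one commodity that has no tree-stable outcome unless its stock changes by at least $\lfloor t/2\rfloor$.
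\end{proposition}

Theorem \ref{thm:near} is a consequence of the following result, which does not refer to markets.

\begin{theorem}\label{thm:lattice}
Let $g:\Z^n\to\R^n$ be such that $g(k)-k$ is bounded and
\[
\|g(k+\one_i)-g(k)\|_1\le t\qquad\text{for all $k$ and $i$}.
\]
Then $\|g(k)\|_\infty\le tH_n/2$ for some $k\in\Z^n$.
\end{theorem}

Interpolating $g$ gives a fractional zero, but rounding it directly may cost an amount of order $tn$. For affine maps, Beck and Fiala (1981) reduce the error to $t$ by discarding, one at a time, equations that the remaining variables can hardly affect. That method is not available here, because a market that is insensitive at one cutoff vector may be very sensitive at another.

We interpolate differently. Each point of space determines a chain of faces of the unit grid, from a cube down to a vertex. Each coordinate of the interpolation follows the values of $g$ down this chain, but moves only when it leaves a window around the current value. The least widths of the windows grow harmonically along the chain. Counting total variation then shows that, at a zero, the window at the vertex must be at its least width.

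\section{Conclusion}\label{sec:conc}

The response of firms to a single contract determines whether stability can be guaranteed. If the responses form a totally unimodular set, tree-stable outcomes exist. If they are short, tree-stable outcomes exist after a small change of stocks.

Three questions remain. First, we do not know whether the factor $H_n$ in Theorems \ref{thm:near} and \ref{thm:lattice} can be replaced by a constant. Second, types ignore which contract triggers a change. For this reason Theorem \ref{thm:exact} does not cover all fully substitutable firms that violate the Laws of Aggregate Demand and Supply, as the existence theorem of FJTT does. A characterization that keeps track of the trigger might unite the two results. Third, it would be useful to find further types for which outcomes can be computed quickly. A general polynomial algorithm is unlikely, since finding a stable matching in a unimodular hypergraph is PPAD-complete (Cs\'aji, 2026).

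\appendix

\section{Relationship to previous work}\label{app:prev}

\begin{center}\small
\begin{tabular}{p{4.1cm}|p{3.5cm}p{3.3cm}p{3.8cm}}
Paper & Market & Preferences & Result\\ \hline\hline
FJTT & Network & Full substitutes & Trail stability\\ \hline
Hatfield et al.\ (2013); Fleiner et al.\ (2019) & Network, continuous prices & Full substitutes & Equilibrium\\ \hline
Danilov et al.\ (2001); Baldwin and Klemperer (2019); Baldwin et al.\ (2023) & Exchange, frictionless prices & Unimodular type & Equilibrium, with converse\\ \hline
Huang (2023) & Many-to-one & Totally unimodular, all enlargements & Stability\\ \hline
Nguyen and Vohra (2024) & Exchange, frictionless prices & Near substitutes & Approximate clearing, no factor in $n$\\ \hline
Jagadeesan and Vocke (2024) & Network, continuum of agents & Arbitrary & Tree stability\\ \hline
Theorem \ref{thm:exact} & Finite network, transfers optional & Totally unimodular, single contracts & Tree and trail stability, with converse\\ \hline
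Theorem \ref{thm:near} & Finite network, transfers optional & Arbitrary, degree $t$ & Tree and trail stability, error $tH_n/2$
\end{tabular}
\end{center}

\section{Proofs}\label{app:proofs}

We first show that clearing cutoffs give stable outcomes. We then prove the two directions of Theorem \ref{thm:exact}, followed by Theorems \ref{thm:lattice} and \ref{thm:near} and Proposition \ref{prop:sharp}. The only outside results needed are Brouwer's theorem and its equivalent, the Poincar\'e--Miranda theorem. The latter states that a continuous map $G:[-R,R]^n\to\R^n$ has a zero if, for each $i$, $G_i\ge0$ where $u_i=R$ and $G_i\le0$ where $u_i=-R$.

\subsection{Proof of Proposition \ref{prop:cutoff}}

The first lemma is the fixed-point argument of Ostrovsky (2008) and FJTT. It needs only IRC.

\begin{lemma}\label{lem:offers}
Let $A$ be an outcome of a trading network. Suppose that there are sets $O_a\subseteq X_a$ with $C^a(O_a)=A_a$ for all $a$, and that every contract $x$ lies in $O_{s(x)}\cup O_{b(x)}$. Then $A$ is trail-stable, and no agent $a$ wants a non-empty subset of $O_a\setminus A$.
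\end{lemma}

\begin{proof}
By IRC, $C^a(Y)=A_a$ whenever $A_a\subseteq Y\subseteq O_a$. This gives acceptability and the last assertion. Suppose that $x_1,\dots,x_M$ violate trail stability. Then $x_1\notin O_{s(x_1)}$, so $x_1\in O_{b(x_1)}$. If $x_{m-1}\in O_{b(x_{m-1})}$, then $x_m\notin O_{s(x_m)}$, because this agent wants both contracts. Hence $x_m\in O_{b(x_m)}$. By induction $x_M\in O_{b(x_M)}$, so $b(x_M)$ does not want $\{x_M\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cutoff}]
Write $A=A(k)$. Let $\hat A_i$ be $A_i$ together with the fictitious contracts of dealer $i$. All sales in $\hat A_i$ rank above all purchases in $\hat A_i$, and the number of sales exceeds the number of purchases by $q_i(A)-e_i$. In the dealer's lists, the contracts of $\hat A_i$ come before the closed contracts.

\emph{Trail stability.} For a firm $f$, let $O_f$ be its open contracts, so that $C^f(O_f)=A_f$. For a dealer $i$, let $O_i$ be $A_i$ together with its closed contracts. We check that $C^i(O_i)=A_i$.

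If $q_i(A)=e_i$, the contracts in $\hat A_i$ are paired with one another. The next pair, if there is one, consists of a closed sale and a closed purchase. The sale ranks lower, so the pair is not signed. If $q_i(A)<e_i$, then $k_i=0$, so no sale is closed and no real purchase is open. All sales in $A_i$ are then paired with fictitious purchases, and no sale remains. The case $q_i(A)>e_i$ is symmetric. Lemma \ref{lem:offers} now shows that $A$ is trail-stable.

\emph{Blocking sets.} Let $Z$ block $A$. We claim that:
\begin{enumerate}
\item[(a)] every firm involved in $Z$ has a closed contract in $Z$;
\item[(b)] if $Z_i$ contains a closed sale, then it contains an open purchase and no closed purchase. The same holds with sales and purchases exchanged.
\end{enumerate}
Claim (a) follows from Lemma \ref{lem:offers}. For (b), let $x\in Z_i$ be a closed sale. Then $k_i>0$, so $q_i(A)\ge e_i$, and $\hat A_i$ has at least as many sales as purchases. When the dealer chooses from $A_i\cup Z_i$, it signs $x$, which comes after all sales of $\hat A_i$. So it pairs more purchases than $\hat A_i$ contains. One of them lies in $Z_i$, and it is open because it ranks below $x$. A closed purchase ranks above $x$, so it cannot be signed together with $x$. The other case is symmetric.

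Every non-empty $Z$ involves a firm. So in a two-sided network (a) and (b) contradict each other, and $A$ is stable.

In general, construct an infinite walk on the links of $Z$. Leave each firm along the link of a closed contract. Leave the dealer so reached along the link of an open contract in the opposite direction, as supplied by (b). Consecutive links at a dealer differ in direction. Consecutive links at a firm also differ, because by (b) the link on which we arrive carries no closed contract of $Z$. A finite forest has no infinite walk without immediate reversals. Hence $Z$ is not acyclic, and $A$ is tree-stable.
\end{proof}

\subsection{Proofs of sufficiency in Theorem \ref{thm:exact} and of Corollary \ref{cor:bilateral}}

Piecewise affine interpolation is a standard route to discrete fixed points (Iimura, Murota, and Tamura, 2005). What we need is a zero in a simplex on which the interpolation is nonsingular.

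\begin{lemma}\label{lem:simplex}
Let $g:\Z^n\to\R^n$ be such that $g(k)-k$ is bounded. There are points $k^0,\dots,k^n\in\Z^n$, each obtained from the previous one by adding a unit vector, and numbers $1\ge\theta_1\ge\dots\ge\theta_n\ge0$ with the following properties. The matrix $V$ with columns $v^j=g(k^j)-g(k^{j-1})$ is nonsingular, and $g(k^0)+V\theta=0$.
\end{lemma}

\begin{proof}
Use the standard triangulation of $\R^n$ by the simplices
\[
\Bigl\{k^0+\sum\nolimits_j\theta_j\one_{\pi(j)}:\ 1\ge\theta_1\ge\dots\ge\theta_n\ge0\Bigr\},
\]
where $k^0\in\Z^n$ and $\pi$ is a permutation. Let $G$ extend $g$ affinely on each simplex, where it has the form $g(k^0)+V\theta$. The map $G$ is continuous, and $G(u)-u$ is bounded. For any $y$, Brouwer's theorem applied to $u\mapsto u-G(u)+y$ on a large ball gives a solution of $G(u)=y$. So $G$ is onto.

Only finitely many simplices have images that meet the unit ball. Those with singular $V$ have images of measure zero. The images of the others form a closed set that contains almost all of the ball, and hence all of it. In particular this set contains $0$.
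\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}, $1\Rightarrow2$]
Apply Lemma \ref{lem:simplex} to the map \eqref{eq:g}. The columns of $V$ are, up to sign, unit vectors or elements of $D$, so $\det V=\pm1$. Hence $\theta=-V^{-1}g(k^0)$ is integral. It consists of $r$ ones followed by zeros, for some $r$, and then $g(k^r)=0$. The cutoff vector nearest to $k^r$ clears. Proposition \ref{prop:cutoff} gives statement 2 and the assertion about two-sided networks.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bilateral}]
Insert a dealer into each contract, and take a clearing cutoff vector, which exists by the preceding proof. The dealer in contract $x$ has stock zero. Its net sales cannot be negative at cutoff $0$, nor positive at cutoff $2$. So clearing means that both halves of $x$ are chosen or neither is. Let $A$ consist of the contracts of which both halves are chosen, and let $O_a$ consist of the contracts whose half at $a$ is open. At each of the cutoffs $0,1,2$, at least one half is open. Lemma \ref{lem:offers} therefore applies in the original network.
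\end{proof}

\subsection{Proof of necessity in Theorem \ref{thm:exact}}

As in Baldwin and Klemperer (2019), the obstruction is an integer point of a parallelepiped that is not one of its vertices. The additional work is to exclude all tree-stable outcomes, including those that do not come from cutoffs.

\begin{lemma}\label{lem:counter}
Let $V$ be a nonsingular integer matrix with columns $v^1,\dots,v^n$. There is a dealer network of type $\{v^1,\dots,v^n\}$ that has no tree-stable outcome whenever its stock vector is $e=V\theta$ with $\theta\in[0,1]^n\setminus\{0,1\}^n$.
\end{lemma}

\begin{proof}
Put $L=\sum_j\|v^j\|_1$, $R=2L+1$, and $K=2L+2$. Note that $|e_i|\le L$. Firms have \emph{slots}, each for buying or selling one unit of one commodity. Each slot has one contract at every integer price in $[-K-3,K+3]$. Dealers rank contracts by price and break ties arbitrarily. There are three kinds of firm.
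\begin{itemize}
\item Each commodity has $R$ \emph{consumers}, each with one buying slot. A consumer signs the cheapest available contract if its price is at most $K$.
\item Each commodity has $R$ \emph{suppliers}, each with one selling slot. A supplier signs the dearest available contract if its price is at least $-K$.
\item \emph{Producer} $j$ has $|v^j_i|$ slots for commodity $i$, which are buying slots if $v^j_i>0$ and selling slots if $v^j_i<0$. It selects the best available contract in each slot. It signs the selection if all slots are filled and its profit is positive, and otherwise it signs nothing.
\end{itemize}
These choice functions satisfy IRC, and their change vectors are $0$, $\pm\one_i$, or $v^j$.

Suppose that $A$ is tree-stable. Call a firm \emph{active} if it signs a contract and \emph{idle} otherwise. Since $A$ is acceptable, $q_i(A)$ lies between $0$ and $e_i$, and it equals $e_i$ if dealer $i$ signs both a sale and a purchase. We use three consequences of the dealers' rule, together with their mirror images for purchases.
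\begin{enumerate}
\item[(F1)] A dealer wants a new sale that ranks above some signed sale. If it has signed at least $r$ sales, it wants any $r$ new sales that rank above all of them.
\item[(F2)] If $q_i(A)<e_i$, dealer $i$ wants any single new sale.
\item[(F3)] If $q_i(A)=e_i$, dealer $i$ wants a new sale together with a new purchase, provided that all sales in the enlarged set rank above all its purchases.
\end{enumerate}
Here (F1) holds because adding sales does not reduce the number of pairs, and (F2) holds because a fictitious purchase is unpaired. In (F3), all contracts are paired.

\emph{Step 1: every market is thick.} Suppose that commodity $i$ has both an idle consumer and an idle supplier. The consumer's contract at price $K$ does not block. By (F1) and (F2), all signed sales have price at least $K$, and $q_i(A)\ge e_i$. Symmetrically, all signed purchases have price at most $-K$, and $q_i(A)\le e_i$. By (F3), the consumer's contract at $K$ and the supplier's contract at $-K$ form an acyclic block, a contradiction.

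So all consumers of $i$ are active, or all its suppliers are. Dealer $i$ therefore signs at least $R-L=L+1$ contracts on each side, and $q_i(A)=e_i$. Producers hold at most $L$ contracts, so at least one consumer and one supplier of $i$ are active.

\emph{Step 2: every market has nearly a single price.} Let $a$ be the highest price of a signed sale of dealer $i$, and let $b$ be the lowest price of a signed purchase. All signed prices lie in $[b,a]$. The firm that pays $a$ wants the contract at $a-1$ in the same slot. By (F1), this contract would block if some signed sale had price at most $a-2$. So all signed sales have price at least $a-1$. Symmetrically, all signed purchases have price at most $b+1$.

If $a-b\ge3$, the contracts at $a-1$ and $b+1$ in the two slots concerned would block, by (F3). They belong to different firms, since no firm is on both sides of a market, so this block would be acyclic. Hence $a-b\le2$, and all signed prices are within $1$ of $p_i:=b+1$.

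The active consumer and supplier show that $|p_i|\le K+1$. By (F1),
\begin{equation}\label{eq:idle}
\begin{aligned}
&p_i\ge K-1 &&\text{if some consumer of $i$ is idle},\\
&p_i\le -(K-1) &&\text{if some supplier of $i$ is idle}.
\end{aligned}
\end{equation}

\emph{Step 3: producers nearly optimize at $p$.} Let $y_j=1$ if producer $j$ is active, and $y_j=0$ otherwise. An active producer has positive profit, so $p\cdot v^j<\|v^j\|_1$. An idle producer can offer to buy at the prices $p_i+2$ and sell at the prices $p_i-2$. These contracts exist and form an acyclic set, and the dealers want them by (F1) and Step 1. They cannot be profitable, so $p\cdot v^j\ge-2\|v^j\|_1$. In either case, $(y_j-\theta_j)\,p\cdot v^j\le2\|v^j\|_1$. Summing over $j$, we see that $z:=Vy-e=V(y-\theta)$ satisfies
\[
p\cdot z\le 2L .
\]

\emph{Step 4: contradiction.} Since $q_i(A)=e_i$, the entry $z_i$ is the number of idle consumers of $i$ minus the number of its idle suppliers. By \eqref{eq:idle}, $p\cdot z\ge(K-1)\|z\|_1$. The vector $z$ is integral, and it is non-zero because $y\ne\theta$. So $p\cdot z\ge K-1=2L+1$, contradicting Step 3.
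\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}, $2\Rightarrow3\Rightarrow1$]
The first implication is immediate. Suppose that $D$ is not totally unimodular. Take a square submatrix whose determinant has absolute value at least $2$. Complete the corresponding vectors of $D$ with the unit vectors of the unused rows. This gives an $n\times n$ matrix $V$ with $|\det V|\ge2$. The set $V[0,1)^n$ contains $|\det V|$ integer points, so it contains a non-zero one, $e$. With stocks $e$, the network of Lemma \ref{lem:counter} is of type $D$ and has no tree-stable outcome.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:lattice} and \ref{thm:near}}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Fix $\tau>t/2$ and $0<\varepsilon\le\min\{1,(\tau-t/2)/2\}$. We find $k$ with $\|g(k)\|_\infty\le\tau H_n+\varepsilon$. This suffices, because only finitely many values of $g$ lie in any bounded set and we may let $\tau$ decrease to $t/2$. With $H_0=0$, put
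\[
K_d=\tau(H_n-H_d),\qquad d=0,\dots,n.
\]
These numbers are non-negative and decreasing, and for $1\le m\le n$,
\begin{equation}\label{eq:harm}
\sum_{d=0}^{m-1}(K_d-K_m)=\tau\sum_{d=0}^{m-1}\ \sum_{j=d+1}^m\frac1j=\tau m .
\end{equation}

\emph{Step 1: values on faces.} Choose a positive integer $R$ so large that $g_i(k)>K_0+1$ whenever $k_i=R$, and $g_i(k)<-K_0-1$ whenever $k_i=-R$. Divide $Q=[-R,R]^n$ into unit cubes. By a \emph{face} we mean a face of one of these cubes, of any dimension from $0$ to $n$.

Let $\bar g(\sigma)$ be the average of $g$ over the vertices of the face $\sigma$. If $\sigma'$ is a facet of $\sigma$, then $\bar g(\sigma)-\bar g(\sigma')$ is, up to sign, half of an average of steps of $g$. So its $\ell_1$-norm is at most $t/2$. Choose $z(\sigma)\in\R^n$ within $\ell_1$-distance $\varepsilon$ of $\bar g(\sigma)$ such that
\begin{equation}\label{eq:generic}
|z_1(\sigma)|,\ \dots,\ |z_n(\sigma)|,\ K_{\dim\sigma}\quad\text{are pairwise distinct.}
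\end{equation}
Then
\begin{equation}\label{eq:facet}
\|z(\sigma)-z(\sigma')\|_1\le\tau\qquad\text{whenever $\sigma'$ is a facet of $\sigma$.}
\end{equation}
Moreover, $z_i(\sigma)>K_0$ if $\sigma$ lies in the hyperplane $u_i=R$, and $z_i(\sigma)<-K_0$ if it lies in the hyperplane $u_i=-R$. Fix $M\ge2$ such that $|z_i(\sigma)|\le M/2$ for all $i$ and $\sigma$.

\emph{Step 2: the interpolation.} Consider the barycentric subdivision of the grid. Each $u\in Q$ is a convex combination, with weights $\lambda_0,\dots,\lambda_n$, of the centres of a chain of faces $\sigma_0\subset\dots\subset\sigma_n$ with $\dim\sigma_d=d$. The faces of positive weight, and their weights, are determined by $u$. Define
\[
w_d=K_d+M\Bigl(1-\frac{\lambda_d}{\max_j\lambda_j}\Bigr)\ \ge K_d .
\]
For each coordinate $i$, set $y^i_{n+1}=1$. For $d=n,n-1,\dots,0$, let $y^i_d$ be the point nearest to $y^i_{d+1}$ in the \emph{window}
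\[
[\,z_i(\sigma_d)-w_d,\ z_i(\sigma_d)+w_d\,].
\]
Put $G_i(u)=y^i_0$. Observe that
\begin{equation}\label{eq:between}
y^i_d\ \text{ lies between }\ y^i_{d+1}\ \text{ and }\ z_i(\sigma_d).
\end{equation}
In particular, $|y^i_d|\le M/2$ for all $d$. If $\lambda_d=0$, then $w_d\ge M$, and so $y^i_d=y^i_{d+1}$. Thus faces of weight zero have no effect, and $G(u)$ does not depend on the choice of chain. The map $G$ is continuous on each closed simplex of the subdivision, and hence on $Q$.

\emph{Step 3: $G$ has a zero.} Let $u_i=R$. Every face of positive weight then lies in the hyperplane $u_i=R$, so it has $z_i(\sigma_d)>K_0$. At an index $m$ of maximal weight we have $w_m=K_m$, and so $y^i_m\ge z_i(\sigma_m)-K_m>0$. By \eqref{eq:between}, the later steps keep this value positive. Hence $G_i(u)>0$. Symmetrically, $G_i(u)<0$ if $u_i=-R$. By the Poincar\'e--Miranda theorem, $G(u)=0$ for some $u\in Q$.

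Fix this point $u$, a chain for it, and an index $m$ of maximal weight, so that $w_m=K_m$. If $m=0$, then the window at level $0$ contains $y^i_0=0$ for every $i$. Hence $\|z(\sigma_0)\|_\infty\le K_0=\tau H_n$, and the vertex $\sigma_0$ is the required point. It remains to exclude $m\ge1$.

\emph{Step 4: matching coordinates to levels.} For each $i$ we have $y^i_{n+1}=1$ and $y^i_0=0$. Let $d(i)$ be the smallest $d$ with $y^i_d\ne y^i_{d+1}$. Then $y^i_{d(i)}=0$, and this point is an endpoint of its window. Therefore
\[
|z_i(\sigma_{d(i)})|=w_{d(i)} .
\]
By \eqref{eq:generic}, different coordinates have different values $d(i)$, and $d(i)\ne m$. So $i\mapsto d(i)$ is a bijection from $\{1,\dots,n\}$ onto $\{0,\dots,n\}\setminus\{m\}$.

\emph{Step 5: counting variation.} Suppose that $m\ge1$. Let $d<m$, and let $i$ be the coordinate with $d(i)=d$. We claim that
\begin{equation}\label{eq:var}
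\sum_{j=1}^m|z_i(\sigma_j)-z_i(\sigma_{j-1})|>K_d-K_m .
\end{equation}
We know that $y^i_d=0\neq y^i_{d+1}$. Assume that $y^i_{d+1}<0$; the other case is symmetric. Then $0$ is the lower endpoint of the window at level $d$, so $z_i(\sigma_d)=w_d\ge K_d$.

Suppose that $z_i(\sigma_j)\ge K_m$ for all $j$ with $d<j\le m$. Then $y^i_m\ge z_i(\sigma_m)-K_m\ge0$, and repeated use of \eqref{eq:between} gives $y^i_{d+1}\ge0$. This is false. So $z_i(\sigma_j)<K_m$ for some such $j$, and \eqref{eq:var} follows.

Now sum \eqref{eq:var} over $d=0,\dots,m-1$. The coordinates involved are distinct, so by \eqref{eq:facet} the left-hand sides total at most $\tau m$. By \eqref{eq:harm}, the right-hand sides total exactly $\tau m$. This contradicts the strict inequality, so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
The steps of the map \eqref{eq:g} have $\ell_1$-norm at most $t$. By Theorem \ref{thm:lattice}, there is a point $k$ with $\|g(k)\|_\infty\le tH_n/2$. Put $e'=e-g(k)$. The firms' choices at given cutoffs do not depend on the stocks, so excess supply for the stocks $e'$ vanishes at $k$. Hence $\bar k$ clears for $e'$, and Proposition \ref{prop:cutoff} applies.
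\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

\begin{proof}
Let $t\le2$, and apply Lemma \ref{lem:simplex} to the map \eqref{eq:g}. Let $r$ be the number of entries of $\theta$ equal to $1$, and let $S=\{j:0<\theta_j<1\}$. Then
\[
g(k^r)=-\sum_{j\in S}\theta_jv^j ,
\]
and this vector is integral. Define the \emph{load} of row $i$ as $\sum_{j\in S}|v^j_i|$. The vectors $v^j$ are linearly independent, so at least $|S|$ rows have positive load. No row has load $1$, since $g_i(k^r)$ would then be fractional. The total load is at most $2|S|$, so every positive load equals $2$. Thus $|g_i(k^r)|<2$, and hence $|g_i(k^r)|\le1$, for all $i$. Now take $e'=e-g(k^r)$, as in the proof of Theorem \ref{thm:near}.

For the lower bound, apply Lemma \ref{lem:counter} with $n=1$ and $V=(t)$. The resulting network has degree $t$, and it has no tree-stable outcome at any of the stocks $1,\dots,t-1$. Starting from the stock $\lfloor t/2\rfloor$, a change of at least $\lfloor t/2\rfloor$ is needed.
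\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Aharoni, R. and T. Fleiner (2003). On a lemma of Scarf. \emph{Journal of Combinatorial Theory, Series B} 87.

Azevedo, E. M. and J. W. Hatfield (2018). Existence of equilibrium in large matching markets with complementarities. Working paper.

Azevedo, E. M. and J. D. Leshno (2016). A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy} 124.

Baldwin, E., R. Jagadeesan, P. Klemperer, and A. Teytelboym (2023). The equilibrium existence duality. \emph{Journal of Political Economy} 131.

Baldwin, E. and P. Klemperer (2019). Understanding preferences: ``Demand types'', and the existence of equilibrium with indivisibilities. \emph{Econometrica} 87.

Beck, J. and T. Fiala (1981). ``Integer-making'' theorems. \emph{Discrete Applied Mathematics} 3.

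Bir\'o, P., G. Cs\'aji, and I. Schlotter (2025). Stable hypergraph matching in unimodular hypergraphs. arXiv:2502.08827.

Che, Y.-K., J. Kim, and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87.

Cs\'aji, G. (2026). Finding integral stable matchings is PPAD-complete: Unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs. arXiv:2611.28976.

Danilov, V., G. Koshevoy, and K. Murota (2001). Discrete convexity and equilibria in economies with indivisible goods and money. \emph{Mathematical Social Sciences} 41.

Fleiner, T., R. Jagadeesan, Z. Jank\'o, and A. Teytelboym (2019). Trading networks with frictions. \emph{Econometrica} 87.

Fleiner, T., Z. Jank\'o, A. Tamura, and A. Teytelboym (2015). Trading networks with bilateral contracts. arXiv:1510.01210.

Hatfield, J. W. and S. D. Kominers (2012). Matching in networks with bilateral contracts. \emph{American Economic Journal: Microeconomics} 4.

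Hatfield, J. W., S. D. Kominers, A. Nichifor, M. Ostrovsky, and A. Westkamp (2013). Stability and competitive equilibrium in trading networks. \emph{Journal of Political Economy} 121.

Huang, C. (2023). Stable matching: An integer programming approach. \emph{Theoretical Economics} 18.

Iimura, T., K. Murota, and A. Tamura (2005). Discrete fixed point theorem reconsidered. \emph{Journal of Mathematical Economics} 41.

Jagadeesan, R. and K. Vocke (2024). Stability in large markets. \emph{Review of Economic Studies} 91.

Nguyen, H., T. Nguyen, and A. Teytelboym (2021). Stability in matching markets with complex constraints. \emph{Management Science} 67.

Nguyen, T. and R. Vohra (2018). Near-feasible stable matchings with couples. \emph{American Economic Review} 108.

Nguyen, T. and R. Vohra (2024). (Near-)substitute preferences and equilibria with indivisibilities. \emph{Journal of Political Economy} 132.

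Ostrovsky, M. (2008). Stability in supply chain networks. \emph{American Economic Review} 98.

\endgroup
\end{document}
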